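\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\uuu}{\mathbf{u}}
\newcommand{\FFF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[How large is the family of simplified copulas]{How large is the family of simplified copulas -- a short proof of denseness and nowhere denseness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mroz, Fuchs and Trutschnig showed that three-dimensional simplified copulas are dense with respect to the uniform metric, but nowhere dense with respect to the metrics $D_1$ and $D_\infty$, weak conditional convergence, total variation and Kullback--Leibler divergence. We give a short, self-contained proof of this result. Denseness follows by moving mass within the cells of a grid. All assertions on nowhere denseness follow from two observations: limits of simplified copulas still admit a constant conditional copula, and altering the conditional copula for half of the conditioning values destroys this property. As by-products, the partial vine copula turns out to be $D_1$-continuous without any assumption on densities, and the result extends to arbitrary dimension.
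\end{abstract}

\maketitle

\section*{Keywords}
Simplifying assumption, conditional copula, Markov kernel, nowhere dense set, partial vine copula

\section{Introduction}

Vine copula models are usually fitted under the \emph{simplifying assumption}, according to which a conditional copula is the same for all values of the conditioning variable. Nagler and Czado \cite{NC} asked how densely such models lie among all models. The answer, due to Mroz, Fuchs and Trutschnig \cite{MFT}, depends on the topology. In dimension three, simplified copulas are \emph{dense} with respect to the uniform metric $d_\infty$ \cite[Corollary 3.7]{MFT}. They are \emph{nowhere dense} with respect to $D_1$, $D_\infty$, weak conditional convergence, total variation and Kullback--Leibler divergence \cite[Theorems 3.9--3.11]{MFT}. For the statistical meaning of this result we refer to the survey \cite{Nagler}.

The only earlier proof we know of is the original one. There, denseness is derived from the denseness of empirical copulas, and nowhere denseness rests on four lemmata \cite[Lemmata A.3--A.6]{MFT}. The first two bound the distance between conditional copulas by means of quantile transformations and densities. The third separates a non-simplified checkerboard copula from all simplified copulas. The fourth states that such checkerboards are dense, and needs the approximation theorem for $D_1$ from \cite{FST} as well as a trivariate version of the one for weak conditional convergence from \cite{KFT}.

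The proof given here uses neither these estimates nor these approximation theorems. Its main point is that there is no need to approximate an \emph{arbitrary} copula by non-simplified ones. It suffices to perturb a \emph{simplified} copula, and this can be done along a line segment. A compactness argument shows that the perturbed copulas lie outside the closure of the family.

Since convergence along the segment holds in all five senses, one argument covers all five topologies. This also supplies a step not spelled out in \cite{MFT}, where the assertions on total variation and Kullback--Leibler divergence are stated as consequences of the one on $D_1$: in general, nowhere denseness does not pass to a finer topology.

The individual tools have predecessors. Our grid construction is the classical one behind shuffles, see \cite{MST,DFS}. The Lipschitz estimate in Lemma \ref{closed} is of the kind used for a different purpose in the proof of \cite[Lemma 6.4]{MFT}; related continuity results for copula products are given in \cite{AR}. Conditional independence is known to be closed in total variation \cite{CE,Lauritzen}, and this fact is used in \cite{BFM} to show that Bayesian networks are typically faithful. Convex combinations also appear in \cite[Lemma A.6]{MFT}. Finally, changing a density with alternating signs at the corners of rectangles is a standard way to preserve marginals, see, e.g., \cite{KM}.

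Section \ref{Sec.Prelim} fixes the notation, and Section \ref{Sec.Simplified} contains the complete proof (Theorems \ref{dense} and \ref{nowhere}). The last two sections are by-products: Section \ref{Sec.PVC} deals with partial vine copulas and Section \ref{Sec.Dim} with higher dimensions.

\section{Notation and preliminaries}\label{Sec.Prelim}

We write $\I=[0,1]$, $\lambda^d$ for Lebesgue measure, $\CC^d$ for the set of $d$-dimensional copulas and $\mu_C$ for the probability measure of $C\in\CC^d$. The independence copula is $\Pi$, and $\CC^d_{{\rm ac},>0}$ consists of the copulas having an almost everywhere positive density. Three textbook facts will be used (see \cite{DS}):
\begin{itemize}
\item[--] Copulas are $1$-Lipschitz with respect to $\|\cdot\|_1$.
\item[--] $\CC^d$ is convex, and compact in the uniform metric $d_\infty$.
\item[--] (Sklar's theorem) The distribution functions with given univariate marginals are exactly the compositions of a copula with these marginals. If the marginals are continuous then the copula is unique, and it is the distribution function of the vector obtained by applying each marginal to its coordinate.
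\end{itemize}

For $C\in\CC^3$ the \emph{Markov kernel} $K_C(t,\cdot)$ is the conditional distribution of the first two coordinates given that the third equals $t$. It is unique for almost every $t$. For $\uuu\in\I^2$ set
$$
H_C^t(\uuu):=K_C(t,[\mathbf{0},\uuu]),\qquad
\FFF_C^t(\uuu):=\big(H_C^t(u_1,1),\,H_C^t(1,u_2)\big),
$$
so that $C(\uuu,v)=\int_0^v H_C^t(\uuu)\dd t$. With $\Phi_{C,E}(\uuu):=\int_\I|H_C^t(\uuu)-H_E^t(\uuu)|\dd t$ define
\begin{align*}
D_1(C,E)&:=\int_{\I^2}\Phi_{C,E}\dd\lambda^2, &
D_\infty(C,E)&:=\sup_{\uuu\in\I^2}\Phi_{C,E}(\uuu),\\
TV(C,E)&:=\sup_{G\text{ Borel}}|\mu_C(G)-\mu_E(G)|, &
KL(C,E)&:=\int_{\I^3}c\,\log\frac{c}{e}\dd\lambda^3,
\end{align*}
the last one for $C,E\in\CC^3_{{\rm ac},>0}$ with densities $c,e$. Convergence with respect to $KL$ may be understood with either order of the arguments; we cover both. \emph{Weak conditional convergence} (wcc) of $(C_n)$ to $C$ means that $K_{C_n}(t,\cdot)\to K_C(t,\cdot)$ weakly for almost every $t$. Each of these notions induces a topology: a set is open if every sequence converging to one of its elements eventually lies in it.

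The following implications are known (see \cite{FST,MFT}):
\begin{equation}\label{chain}
KL\ \Longrightarrow\ TV\ \Longrightarrow\ D_\infty\ \Longleftrightarrow\ D_1\ \Longleftarrow\ \text{wcc}.
\end{equation}
For completeness we recall the reasons. The first implication is Pinsker's inequality $2\,TV^2\le KL$ \cite[Lemma 2.5]{Tsybakov}. Splitting the integral defining $\Phi_{C,E}(\uuu)$ according to the sign of the difference gives two terms of the form $|\mu_C(G)-\mu_E(G)|$, so $D_1\le D_\infty\le 2\,TV$. Since $C$ has uniform marginals we have $\int_\I|H_C^t(\uuu)-H_C^t(\uuu')|\dd t\le\|\uuu-\uuu'\|_1$. Hence all functions $\Phi_{C,E}$ are $2$-Lipschitz, and if their integrals tend to $0$ then so do their maxima. Finally, weak convergence entails $\lambda^2$-almost everywhere convergence of distribution functions, so dominated convergence yields the last implication.

\section{Simplified copulas}\label{Sec.Simplified}

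Following \cite{MFT} we call $C\in\CC^3$ \emph{generalized simplified} if some $A\in\CC^2$ fulfills
\begin{equation}\label{GS}
C(\uuu,v)=\int_0^v A\big(\FFF_C^t(\uuu)\big)\dd t\qquad\text{for all }(\uuu,v)\in\I^2\times\I.
\end{equation}
By uniqueness of the kernel this is equivalent to $H_C^t=A\circ\FFF_C^t$ for almost every $t$. Let $\CC^3_{\rm GS}$ be the set of these copulas, and let $\CC^3_{\rm c}$ be the set of all $C$ for which $\FFF_C^t$ is continuous for almost every $t$. The elements of $\CC^3_{\rm S}:=\CC^3_{\rm GS}\cap\CC^3_{\rm c}$ are called \emph{simplified}.

We begin with the uniform metric.

\begin{theorem}\label{dense}
$\CC^3_{\rm S}$ is dense in $(\CC^3,d_\infty)$.
\end{theorem}

\begin{proof}
Fix $C\in\CC^3$ and divide $\I^3$ into $N^3$ cubes $Q=Q_1\times Q_2\times Q_3$ of side length $1/N$. For each coordinate $j$ and each grid interval $I$, the masses $\mu_C(Q)$ of the cubes with $Q_j=I$ add up to $1/N$. We can therefore split $I$ into intervals $R_j(Q)$ of length $\mu_C(Q)$, one for each such cube of positive mass. Now spread the mass $\mu_C(Q)$ uniformly over
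$$
R(Q):=R_1(Q)\times R_2(Q)\times R_3(Q)\subseteq Q.
$$
For fixed $j$ the intervals $R_j(Q)$ partition $\I$, so this yields a copula $S_N$. For $t\in R_3(Q)$ its kernel is the uniform distribution on $R_1(Q)\times R_2(Q)$, so $S_N$ is simplified with $A=\Pi$. As $S_N$ and $C$ agree at all grid points, $d_\infty(S_N,C)\le 3/N$.
\end{proof}

For the finer topologies we need two lemmata.

\begin{lemma}\label{closed}
$\CC^3_{\rm GS}$ is closed in $(\CC^3,D_\infty)$.
\end{lemma}

\begin{proof}
Suppose that $D_\infty(C_n,C)\to0$ and that $C_n$ fulfills \eqref{GS} with $A_n\in\CC^2$. By compactness we may assume that $(A_n)$ converges uniformly to a copula $A$. Since $A_n$ is $1$-Lipschitz, for almost every $t$ we have
$$
\big|H_C^t-A\circ\FFF_C^t\big|\le\big|H_C^t-H_{C_n}^t\big|+\big\|\FFF_{C_n}^t-\FFF_C^t\big\|_1+d_\infty(A_n,A)
$$
pointwise on $\I^2$. For every $\uuu\in\I^2$ integration gives
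$$
\int_\I\big|H_C^t(\uuu)-A(\FFF_C^t(\uuu))\big|\dd t\le 3\,D_\infty(C_n,C)+d_\infty(A_n,A)\longrightarrow0,
$$
so $C$ fulfills \eqref{GS}.
\end{proof}

\begin{lemma}\label{segment}
For every $C\in\CC^3_{\rm S}$ there is some $E\in\CC^3$ such that
$$
C_\eps:=(1-\eps)\,C+\eps\,E\notin\CC^3_{\rm GS}\qquad\text{for all }\eps\in(0,1).
$$
If $C$ has positive density then $E$ can be chosen with $\mu_E\le2\mu_C$.
\end{lemma}

\begin{proof}
Let $A$ be as in \eqref{GS}, take any bivariate copula $B\ne A$, and set
\begin{equation}\label{E}
E(\uuu,v):=\int_0^v B^t\big(\FFF_C^t(\uuu)\big)\dd t,\qquad
B^t:=\begin{cases}B&\text{if }t\le\frac12,\\ A&\text{if }t>\frac12.\end{cases}
\end{equation}
The integrand is a distribution function with the same marginals as $H_C^t$, so $E$ is a copula. For almost every $t$ the distribution function $H_{C_\eps}^t$ has continuous marginals, and hence has the \emph{unique} copula $(1-\eps)A+\eps B^t$. This copula equals $A$ for $t>\frac12$ and differs from $A$ for $t\le\frac12$. Thus $C_\eps\notin\CC^3_{\rm GS}$.

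Now let $C$ have positive density. For almost every $t$ the measure $K_C(t,\cdot)$ then has the same null sets as the product of its marginals. The images of these two measures under $\FFF_C^t$ are $\mu_A$ and $\lambda^2$, so $A$ has a positive density $a$. The function
$$
g(x,y):=(1-2x)(1-2y)\,\min\big\{a(x,y),\,a(1-x,y),\,a(x,1-y),\,a(1-x,1-y)\big\}
$$
changes sign under $x\mapsto1-x$ and under $y\mapsto1-y$, and $0<|g|\le a$ almost everywhere. Hence $a+g$ and $a-g$ are densities of copulas different from $A$. Using them as $B$ in \eqref{E} yields copulas $E$ and $E'$ with $E+E'=2C$, so $\mu_E\le2\mu_C$.
\end{proof}

The next theorem contains Theorems 3.9, 3.10 and 3.11 of \cite{MFT}.

\begin{theorem}\label{nowhere}\leavevmode
\begin{enumerate}
\item $\CC^3_{\rm S}$ is nowhere dense in $\CC^3$ with respect to each of $D_1$, $D_\infty$, wcc and $TV$.
\item $\CC^3_{\rm S}\cap\CC^3_{{\rm ac},>0}$ is nowhere dense in $\CC^3_{{\rm ac},>0}$ with respect to each of $D_1$, $D_\infty$, wcc, $TV$ and $KL$.
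\end{enumerate}
\end{theorem}

\begin{proof}
Fix one of these spaces and topologies, and suppose that the closure of the simplified copulas contains a non-empty open set $O$. Then $O$ contains a simplified copula $C$, and $O\subseteq\CC^3_{\rm GS}$ by Lemma \ref{closed} and \eqref{chain}. So none of the copulas $C_\eps$ from Lemma \ref{segment} lies in $O$.

On the other hand, $C_\eps\to C$ as $\eps\to0$. For wcc, $TV$, $D_\infty$ and $D_1$ this is immediate from $K_{C_\eps}=(1-\eps)K_C+\eps K_E$. In case (2) we choose $\mu_E\le2\mu_C$, so that $C_\eps$ has a density $c_\eps$ with
\begin{equation}\label{ratio}
(1-\eps)\,c\le c_\eps\le(1+\eps)\,c.
\end{equation}
Hence $C_\eps\in\CC^3_{{\rm ac},>0}$, and both $KL(C,C_\eps)$ and $KL(C_\eps,C)$ are at most $-\log(1-\eps)$. In every case this contradicts the openness of $O$.
\end{proof}

\begin{remark}
Since $KL$ is not a metric, one might prefer the topology generated by the balls $\{KL(G,\cdot)<r\}$, or by the balls $\{KL(\cdot,G)<r\}$, with $G\in\CC^3_{{\rm ac},>0}$ and $r>0$. The proof covers these topologies too. They are finer than that of $TV$ by Pinsker's inequality. By \eqref{ratio} and dominated convergence, every ball containing $C$ contains $C_\eps$ for all small $\eps$.
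\end{remark}

\section{Optimality and continuity of partial vine copulas}\label{Sec.PVC}

For $C\in\CC^3_{\rm c}$ let $C^t_{12;3}$ be the copula of $H_C^t$, and let $C_p:=\int_\I C^t_{12;3}\dd t$. The \emph{partial vine copula} $\psi(C)$ is defined by $H^t_{\psi(C)}=C_p\circ\FFF_C^t$ (see \cite{SK,MFT}). It is simplified, and it equals $C$ precisely if $C$ is simplified. The numerical lower bounds for the worst-case error $d_\infty(C,\psi(C))$ in \cite{MFT} come from separate examples, which we do not revisit. The qualitative results \cite[Theorems 5.1 and 6.1]{MFT} follow from denseness in the same way as there.

\begin{corollary}
Let $C\in\CC^3_{\rm c}$ be non-simplified. With respect to $d_\infty$, the copula $\psi(C)$ is not a best simplified approximation of $C$, and $\psi$ is discontinuous at $C$.
\end{corollary}

\begin{proof}
The copulas from the proof of Theorem \ref{dense} fulfill $\psi(S_N)=S_N\to C\ne\psi(C)$.
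\end{proof}

Continuity of $\psi$ with respect to wcc is \cite[Theorem 6.3]{MFT}. Continuity with respect to $D_1$ is obtained in \cite[Theorem 6.6]{MFT} at absolutely continuous copulas satisfying three integrability conditions. The compactness argument from Lemma \ref{closed} gives both statements, and shows that these extra assumptions can be dropped.

\begin{theorem}
The mapping $\psi:\CC^3_{\rm c}\to\CC^3_{\rm c}$ preserves weak conditional convergence and is continuous with respect to $D_1$.
\end{theorem}

\begin{proof}
Suppose first that $C_n\to C$ in the sense of wcc. For almost every $t$ the limit $H_C^t$ is continuous, so $H_{C_n}^t\to H_C^t$ and $\FFF_{C_n}^t\to\FFF_C^t$ pointwise. For such $t$, every $d_\infty$-accumulation point $A$ of the copulas $(C_n)^t_{12;3}$ fulfills $H_C^t=A\circ\FFF_C^t$ and hence equals $C^t_{12;3}$. Compactness gives $(C_n)^t_{12;3}\to C^t_{12;3}$, and dominated convergence gives $(C_n)_p\to C_p$. By Lipschitz continuity $(C_n)_p\circ\FFF^t_{C_n}\to C_p\circ\FFF_C^t$ pointwise for almost every $t$, which is the first assertion.

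Now suppose that $D_1(C_n,C)\to0$. By \eqref{chain} every subsequence has a further subsequence along which $D_\infty(C_n,C)$ is summable. Along it, for almost every $t$, we have $H^t_{C_n}\to H_C^t$ at all rational points of $\I^2$, and therefore wcc. The first assertion and \eqref{chain} yield $D_1(\psi(C_n),\psi(C))\to0$ along this subsequence, and hence along the whole sequence.
\end{proof}

\section{Results for arbitrary dimension}\label{Sec.Dim}

Let $d\ge3$. As in \cite{MFT}, a copula $C\in\CC^d$ is \emph{universally simplified} if the following holds for all disjoint $J,L\subseteq\{1,\dots,d\}$ with $|J|\ge2$ and $|L|\ge1$: almost surely, the conditional distribution of the coordinates in $J$ given those in $L$ has continuous marginals and a copula not depending on the conditioning value. The definitions in Section \ref{Sec.Prelim} and the proof of \eqref{chain} carry over with $\uuu\in\I^{d-1}$ and conditioning on the last coordinate. The denseness part of the following theorem is \cite[Corollary 7.2]{MFT}.

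\begin{theorem}
For every $d\ge3$, Theorems \ref{dense} and \ref{nowhere} hold in dimension $d$ with the family of universally simplified copulas in place of $\CC^3_{\rm S}$.
\end{theorem}

\begin{proof}
In dimension $d$ the grid construction gives $d_\infty(S_N,C)\le d/N$. Under $\mu_{S_N}$ any single coordinate almost surely determines the cube $R(Q)$, and within this cube the coordinates are independent and uniform. Hence $S_N$ is universally simplified.

It suffices to prove nowhere denseness for the larger family of copulas which have continuous conditional marginals given the last coordinate and fulfill \eqref{GS} with some $A\in\CC^{d-1}$. The proofs in Section \ref{Sec.Simplified} apply to this family with two changes. In Lemma \ref{closed} the factor $3$ becomes $d$, and in Lemma \ref{segment} we take
\[
g(\mathbf{x}):=\min\big\{a(\mathbf{y}):y_i\in\{x_i,1-x_i\}\text{ for all }i\big\}\,\prod_{i=1}^{d-1}(1-2x_i).\qedhere
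\]
\end{proof}

\end{document}
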